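\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\PA}{{\rm PA}}
\newcommand{\SSy}{{\rm SSy}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\rest}{{\restriction}}
\newcommand{\stage}[2]{\par\medskip\noindent\underline{Stage #1}: \emph{#2.}\par\smallskip}

\begin{document}

\title{Models of PA without minimal cofinal extensions}
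\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that every countable model of Peano arithmetic has an elementary extension of cardinality $\aleph_1$ with no minimal cofinal extension. This solves a problem from the book of Kossak and Schmerl, and strengthens Shelah's theorem on standard systems without minimal ultrafilters. An arithmetically closed family of cardinality at most $\aleph_1$ is the standard system of such a model if and only if it carries no minimal ultrafilter.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Problem 2 of Kossak and Schmerl \cite{KS06} is the following (the terms are in Definition \ref{d.ext}).

\begin{question}\label{q}
Does every nonstandard model of PA have a minimal cofinal extension?
\end{question}

Gaifman \cite{Ga76} showed that every model has a minimal end extension, and Blass \cite{Bl74} answered Question \ref{q} positively for countable models. The survey \cite[\S2.3]{AK24} records the general case as open. A minimal ultrafilter on the standard system always yields a minimal cofinal extension (see \cite[\S5]{Gi08}, \cite{Sh937} and Claim \ref{c.gap}). So a counterexample needs a standard system without such ultrafilters. Enayat \cite{En08} asked whether ZFC provides an arithmetically closed family of this kind, and Shelah proved that it does.

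\begin{theorem}[Shelah \cite{Sh944}]\label{t.sh}
Every countable model of $\PA(\tau)$, with $\tau$ countable, has an elementary extension of cardinality $\aleph_1$ whose standard system is arithmetically closed and carries no minimal ultrafilter, and even no $Q$-point.
\end{theorem}

The introduction of \cite{Sh937} reports Enayat's suggestion that such a family might be used to settle Question \ref{q}. The obstacle is that ultrafilters on the standard system of $N$ account only for extensions with a new element between $\omega$ and $N\setminus\omega$.

We show that the answer to Question \ref{q} is no: the model in Theorem \ref{t.sh} can be chosen to have no minimal cofinal extension at all (Corollary \ref{cor}). By Blass's theorem, $\aleph_1$ is the least possible cardinality. In \S1 we realize any arithmetically closed $\cA\ne\cP(\omega)$ of cardinality at most $\aleph_1$ as the standard system of a model whose only minimal cofinal extensions are those coming from $\cA$. In \S2 we build a family without minimal ultrafilters by a direct recursion. Thus Theorem \ref{t.sh} is needed only for its clause on $Q$-points.

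Both sections use one device in place of a guessing principle. An ultrafilter to be eliminated reflects to club many countable stages. At such a stage we add a small set covering countably many old objects. This produces sets which every ultrafilter reflecting there must contain, and we then diagonalize against these sets.

Several tools are borrowed. Semiregular and strong cuts, and ultrapowers by iterable ultrafilters, come from Kirby and Paris \cite{KP77}. Realizing a family of cardinality $\aleph_1$ along a chain goes back to Knight and Nadel \cite{KN82}. The ``big'' families below are a known norm from creature forcing (see \cite{RS99}, and \cite{HO26} for a recent use). Claim \ref{c.cross} is an estimate of the kind given by Frankl's random walk method (see \cite{FLST14}). The use of measure in \S2 adapts Kunen's argument that random reals destroy selective ultrafilters \cite{Ku76}.

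\begin{notation}
1) $\tau$ is a countable vocabulary extending that of arithmetic, and $\PA(\tau)$ has induction for all $\tau$-formulas. Unless stated otherwise, models are nonstandard models of $\PA(\tau)$, with standard cut $\omega$. Extensions are elementary, and definitions may use parameters.

\noindent
2) Elements of a model $M$ code its finite sets, sequences and functions. The subsets of $[0,b)$ are coded by the numbers below $2^b$. We identify these \emph{$M$-finite} objects with their codes, so they are reinterpreted in extensions of $M$. Their sizes and probabilities are computed in the model.

\noindent
3) $M(a)$ is the Skolem hull of $M\cup\{a\}$. An ultrafilter on the $M$-finite subsets of some $\Omega\in M$ determines an extension $M(a)$ with $a\in\Omega$. The elements of $M(a)$ are the $F(a)$, for $F\in M$ a function on $\Omega$. In particular $M$ is cofinal in $M(a)$.

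\noindent
4) $\mu_p$ is the distribution of a random set which contains each point independently with probability $p$.
\end{notation}

\begin{definition}\label{d.ext}
1) A proper extension $N'$ of $N$ is \emph{minimal} if $N'=N(a)$ for every $a\in N'\setminus N$. It is \emph{cofinal} if each of its elements lies below an element of $N$. It \emph{fills the standard gap} if it has a nonstandard element below all of $N\setminus\omega$.

\noindent
2) The \emph{standard system} of $N$ is $\SSy(N)=\{X\cap\omega: X\text{ is definable in }N\}$. Each of its members is the trace on $\omega$ of an $N$-finite set.

\noindent
3) A nonempty $\cA\subseteq\cP(\omega)$ is \emph{arithmetically closed} if it contains every set arithmetical in finitely many of its members. A function or a sequence of sets is said to be in $\cA$ when its code is.

\noindent
4) Ultrafilters on $\cA$ are assumed non-principal. Such a $D$ is \emph{minimal} if every $f:\omega\to\omega$ in $\cA$ is constant or one-to-one on a member of $D$. A \emph{selector} for a partition of $\omega$ into finite intervals is a set meeting each interval at most once. $D$ is a \emph{$Q$-point} if it contains a selector for each such partition in $\cA$.

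\noindent
5) For an ultrafilter $D$ on $\SSy(N)$, let $N_D=N(c)$, where $c$ belongs to exactly those definable $X$ for which $X\cap\omega\in D$. This is a proper cofinal extension of $N$.
\end{definition}

The next claim is essentially known; we need both of its directions.

\begin{claim}\label{c.gap}
$N_D$ is a minimal extension of $N$ if and only if $D$ is minimal. Every minimal extension of $N$ which fills the standard gap has the form $N_D$.
\end{claim}

\begin{proof}
Let $D$ be minimal and let $f$ be definable in $N$. The function $i\mapsto\min\{j:f(j)=f(i)\}$ on $\omega$ is in $\SSy(N)$, so $f$ is constant or one-to-one on some $X\in D$. In the first case $f(c)\in N$. In the second, take a definable $\hat X$ with trace $X$. Each $i\in X$ is the least member of $\hat X$ with $f$-value $f(i)$. Hence the same holds for $c$, and $c\in N(f(c))$.

Conversely, let $N_D$ be minimal. Any function in $\SSy(N)$ extends to a definable function $f$. If $f(c)\in N$, then $f$ is constant on a member of $D$. Otherwise $c=r(f(c))$ for some definable $r$, and $f$ is one-to-one on $\{i\in\omega:r(f(i))=i\}\in D$.

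Finally, suppose $\omega<c<N\setminus\omega$. Then $c$ belongs to no definable set disjoint from $\omega$. So $D=\{X\cap\omega:X\text{ definable},\ c\in X\}$ is an ultrafilter and $N(c)=N_D$.
\end{proof}

\begin{claim}[PA]\label{c.cross}
Let $\cF,\cH$ be families of subsets of a finite set $X$. If $|F\cap H|\ge t$ for all $F\in\cF$ and $H\in\cH$, then $\mu_{1/2}(\cF)\,\mu_{1/3}(\cH)\le 2^{-t}$.
\end{claim}

\begin{proof}
We use induction on $|X|$, for all $t$ at once. The cases $t=0$ and $X=\emptyset$ are trivial. Fix $x\in X$. Let $a_1$ and $a_0$ be the $\mu_{1/2}$-probabilities of $\cF$ given that $x$ is, respectively is not, chosen. Define $h_1,h_0$ likewise from $\cH$ and $\mu_{1/3}$. By induction, $\theta:=2^ta_1h_1\le2$, and the other three products $a_ih_j$ are at most $2^{-t}$. We have
\[
\mu_{1/2}(\cF)\,\mu_{1/3}(\cH)=\tfrac16a_1h_1+\tfrac13a_1h_0+\tfrac16a_0h_1+\tfrac13a_0h_0 .
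\]
If $\theta\le1$ we are done. Otherwise $a_0h_0=(a_0h_1)(a_1h_0)/(a_1h_1)\le2^{-t}/\theta$. The sum is then at most $2^{-t}\bigl(\frac\theta6+\frac12+\frac1{3\theta}\bigr)$, which is at most $2^{-t}$ because $(\theta-1)(\theta-2)\le0$.
\end{proof}

\section{No minimal cofinal extension}

\begin{theorem}\label{t.main}
Let $M_0$ be a countable nonstandard model of $\PA(\tau)$. Let $\cA$ be arithmetically closed, with $\SSy(M_0)\subseteq\cA\ne\cP(\omega)$ and $|\cA|\le\aleph_1$. Then there is a model $N$ such that:
\begin{enumerate}
\item[(a)] $N$ is a cofinal extension of $M_0$ of cardinality $\aleph_1$;
\item[(b)] $\SSy(N)=\cA$;
\item[(c)] every proper cofinal extension of $N$ has new elements below every nonstandard element of $N$;
\item[(d)] if $N\prec N'$, $c\in N'\setminus N$, and for every nonstandard $z\in N$ some $N$-finite set of size at most $z$ contains $c$, then $N(c)$ fills the standard gap of $N$;
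\item[(e)] up to isomorphism over $N$, the minimal cofinal extensions of $N$ are exactly the $N_D$ with $D$ a minimal ultrafilter on $\cA$.
\end{enumerate}
\end{theorem}

\begin{proof}
The model $N$ is the union of an $\omega_1$-chain built from three kinds of steps. Ultrapower steps add the members of $\cA$ and give (d). Covering and coding steps give (c). Stage A sets up the property which keeps later steps from spoiling (d).

\stage{A}{Thin sets}
Fix a model $K$. An element of an extension of $K$ is \emph{$K$-tiny} if it is below every nonstandard element of $K$. A coded finite set is \emph{$K$-thin} if its size is $K$-tiny. We drop $K$ when it is clear. The tiny elements form an initial segment closed under addition, multiplication and exponentiation.

Let $K\prec M\prec M'$.
\begin{itemize}
\item $M$ is \emph{semiregular over $K$} if it has a nonstandard tiny element, and every thin $Z\in M$ is disjoint from some interval $(u,z)$ with $u,z\in M$, $u$ tiny and $z$ not tiny.
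\item $M'$ is \emph{$K$-tame over $M$} if for every thin $A\in M'$ there is a nonstandard $z\in K$ with this property: whenever $Y\in M$ and $|Y|\le z$, the set $A\cap Y$ is included in a thin set from $M$.
\end{itemize}

\begin{enumerate}
\item[$(*)_1$] Assume that $M$ is semiregular over $K$ and $M\prec M'$.
\begin{enumerate}
\item[(a)] If $M'$ is $K$-tame over $M$, then $M'$ is semiregular over $K$.
\item[(b)] If for some non-tiny $e\in M$ there are no new elements below $2^e$ in $M'$, then $M'$ is $K$-tame over $M$.
\item[(c)] If for some tiny $r\in M$ every element of $M'$ has the form $F(a)$ with $F\in M$ and $a\le r$, then $M'$ is $K$-tame over $M$.
\end{enumerate}
\end{enumerate}
[Why? For (a), let $Z\in M'$ be thin and take $z$ as in the definition of tameness. Then $Z\cap[0,z)$ is included in a thin $Z'\in M$, which misses some $(u,z')$ with $u$ tiny and $z'$ not. So $Z$ misses $(u,\min(z,z'))$.

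For (b), take a nonstandard $z\in K$ with $z\le e$. If $Y\in M$ and $|Y|\le z$, then every subset of $Y$ in $M'$ belongs to $M$.

For (c), a tiny element of $M'$ lies in a thin set $\{F(j):j\le r\}\in M$. By semiregularity it is therefore bounded by a tiny element of $M$. So if $A=F(a)$ is thin, then $|A|\le u$ for some tiny $u\in M$. Hence $A$ is included in the thin set $\bigcup\{F(j):j\le r,\ |F(j)|\le u\}\in M$.]

\stage{B}{The ultrapower step}
\begin{enumerate}
\item[$\boxplus_1$] Let $M$ be countable, and let $\cB\supseteq\SSy(M)$ be countable and arithmetically closed. There is a countable cofinal extension $M'$ of $M$ such that:
\begin{enumerate}
\item[(a)] $\SSy(M')=\cB$;
\item[(b)] $M'$ has a nonstandard $M$-tiny element, and every element of $M'$ has the form $F(a)$ with $F\in M$ and $a$ $M$-tiny.
\end{enumerate}
If $\SSy(M)$ is arithmetically closed, then moreover:
\begin{enumerate}
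\item[(c)] for every $M$-thin $A\in M'$ there is a function $h$ definable in $M$ which is bounded on $A$ by an $M$-tiny element, and such that $h^{-1}(j)$ has standard size for every $j\in\omega$;
\item[(d)] $M'$ is semiregular over $M$.
\end{enumerate}
\end{enumerate}

Given a sequence $\langle X_i:i<\omega\rangle$ in $\cB$, each infinite $H\in\cB$ has an infinite subset in $\cB$ which, for every $i$, is almost included in $X_i$ or in its complement. Indeed, the usual diagonal construction is arithmetical. Treating all such sequences in turn, we get an ultrafilter $D$ on $\cB$ such that $\{i:X_i\in D\}\in\cB$ for each of them.

Let $M'$ consist of the classes modulo $D$ of the functions $F\circ g$. Here $g:\omega\to\omega$ is in $\cB$, and $F\in M$ is a function on some $[0,\ell)$ with $\ell$ nonstandard. For each formula $\varphi$, the set of standard tuples $\bar j$ with $M\models\varphi(F_1(j_1),\dots,F_k(j_k))$ is in $\SSy(M)$. Also, least witnesses for an existential formula are given by a single $F\in M$ applied to the code of $\bar j$. So {\L}o\'s's theorem holds and $M\prec M'$.

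We have $[F\circ g]=F([g])$, each $[g]$ is $M$-tiny, and the class of the identity is nonstandard. This gives (b) and cofinality. The trace on $\omega$ of the set $[F\circ g]$ is $\{i:\{m:i\in F(g(m))\}\in D\}$, which is in $\cB$. Conversely, $R\in\cB$ is the trace of $[m\mapsto R\cap[0,m)]$. This gives (a).

Now let $\SSy(M)$ be arithmetically closed. Then $\omega$ is a strong cut:
\begin{enumerate}
\item[$(*)_2$] For every such $F\in M$ there is a nonstandard $z\in M$ such that, for each $j\in\omega$, if $F(j)\le z$ then $F(j)$ is standard.
\end{enumerate}
[Why? The set $\{j\in\omega:F(j)\notin\omega\}$ is arithmetical in a member of $\SSy(M)$, so it is the trace of some $T\in M$. Every standard $z$ satisfies $(\forall j\in T)(j\le z\to F(j)>z)$. Apply overspill.]

Let $A=[F\circ g]$ be thin. Take $z$ from $(*)_2$ for the function $j\mapsto|F(j)|$. As $|A|\le z$, we may replace $F(j)$ by $\emptyset$ whenever $|F(j)|>z$. Then $F(j)$ has standard size for all $j\in\omega$. Let $h(x)$ be the least $j<\ell$ with $x\in F(j)$, or $\ell$ if there is none. Then $h\le[g]$ on $A$, which proves (c).

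Next apply $(*)_2$ to the function sending a pair $(j,k)$ to the $k$-th element of $F(j)$, or to $0$ if there is none. We get a nonstandard $z'\in M$ such that, for $j\in\omega$, all members of $F(j)\cap[0,z']$ are standard. So $u=\max(\{0\}\cup(A\cap[0,z']))$ is represented by a function with standard values, and is therefore tiny. Since $A$ misses $(u,z')$, this proves (d).

\stage{C}{The covering step}
From now on $e$ is nonstandard and $b=b(e):=3\cdot2^{e^2}$.
\begin{enumerate}
\item[$\boxplus_2$] Let $M$ be countable and $e\in M$. There is an extension $M(W)$, with no new elements below $2^e$, such that $W\subseteq[0,b)$, $|W|=b/3$, and every $w\in M$ below $b$ belongs to $W$.
\end{enumerate}

Work in $M$, and let $\Omega$ be the set of subsets of $[0,b)$ of size $b/3$. Call $P\subseteq\Omega$ \emph{$r$-big} if every subset of $[0,b)$ of size at most $r$ is included in a member of $P$. If a $2^er$-big set is split into $2^e$ parts, then some part is $r$-big. Otherwise we could choose a counterexample for each part and take their union.

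List the $M$-finite functions $\Omega\to[0,2^e)$ as $\langle t_k:k<\omega\rangle$. Choose $\Omega=P_0\supseteq P_1\supseteq\cdots$ so that $P_k$ is $2^{e(e-k)}$-big and $t_k$ is constant on $P_{k+1}$. The $P_k$ generate an ultrafilter, which determines $M(W)$, and nothing is added below $2^e$. If $w\in M$ and $w<b$, then every $P_k$ has a member containing $w$. Hence $w\in W$.

\stage{D}{The coding step}
Let $M^-$ be countable, let $n,e\in M^-$, and let $M=M^-(W)$ be as in $\boxplus_2$. Fix any $v\subseteq\omega$. For $i\in\omega$, call an $M$-finite $Y\subseteq[0,n)$ \emph{correct at $i$} if there is $g:[0,n)\to[0,b)$ \emph{in $M^-$} such that
\[
|g^{-1}(W)\setminus Y|<2b\ \text{ if } i\in v,\qquad |g^{-1}(W)\cap Y|<2b\ \text{ if } i\notin v.
\]
\begin{enumerate}
\item[$\boxplus_3$] Let $\cK$ be a countable set of nonstandard elementary submodels of $M$. There is an extension $M(y)$, where $y=\langle y_i:i<e\rangle$ is a sequence of subsets of $[0,n)$, such that:
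\begin{enumerate}
\item[(a)] there are no new elements below $2^e$;
\item[(b)] for every $i\in\omega$, the set $y_i$ is in $M$ and is correct at $i$;
\item[(c)] if $K\in\cK$ and $M$ is semiregular over $K$, then $M(y)$ is $K$-tame over $M$.
\end{enumerate}
\end{enumerate}

Now let $\Omega\in M$ be the set of all sequences of length $e$ of subsets of $[0,n)$. For an initial segment $s$ of such a sequence, let $\lambda_s$ be the uniform probability on the members of $\Omega$ extending $s$. A \emph{condition} is a pair $(s,P)\in M$ such that:
\begin{itemize}
\item $s$ has standard length, and each $s_i$ is correct at $i$;
\item $P$ is a set of members of $\Omega$ extending $s$;
\item $\lambda_s(P)\ge2^{-ke}$ for some standard $k$.
\end{itemize}
We say that $(s',P')$ extends $(s,P)$ if $s\subseteq s'$ and $P'\subseteq P$. Note that $(\emptyset,\Omega)$ is a condition. We check that each of four kinds of requirements can be met by extending a given condition $(s,P)$. Let $k$ be as above.

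\smallskip\noindent
(D1) \emph{A given $M$-finite function $t:\Omega\to[0,2^e)$ is constant on $P$.}

Pass to the largest of the $2^e$ parts of $P$.

\smallskip\noindent
(D2) \emph{The length of $s$ exceeds a given standard number.}

It suffices to lengthen $s$ by one. Let $i$ be its length and let $\varepsilon=2^{-ke-1}$. By averaging, the family $\cF_0=\{Y:\lambda_{s^\frown Y}(P)\ge\varepsilon\}$ has $\mu_{1/2}(\cF_0)\ge\varepsilon$. We need a member of $\cF_0$ which is correct at $i$. Let $\cF=\cF_0$ if $i\notin v$, and let $\cF$ consist of the complements of the members of $\cF_0$ if $i\in v$. So we need $g\in M^-$ and $Y\in\cF$ with $|g^{-1}(W)\cap Y|<2b$.

Write $\cF=\Phi(W)$, where $\Phi\in M^-$ is defined on the subsets $W'$ of $[0,b)$ of size $b/3$. We may assume that every $\Phi(W')$ is a family of subsets of $[0,n)$ with $\mu_{1/2}(\Phi(W'))\ge\varepsilon$. Work in $M^-$ and choose $g:[0,n)\to[0,b)$ uniformly at random. For fixed $W'$, the set $g^{-1}(W')$ has distribution $\mu_{1/3}$. By Claim \ref{c.cross}, the probability that it meets every member of $\Phi(W')$ in at least $2b$ points is at most $2^{-2b}/\varepsilon<2^{-b}$. There are at most $2^b$ sets $W'$, so some $g\in M^-$ avoids all these events. By elementarity this $g$ works for $W$.

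\smallskip
The remaining requirements concern each $K\in\cK$ such that $M$ is semiregular over $K$ and $e$ is $K$-tiny. They are imposed for each $M$-finite function $t$ on $\Omega$ whose values are sets of size at most $d$, for some tiny $d\in M$. Put
\[
\pi_t(s,x)=\lambda_s\{y'\in\Omega:x\in t(y')\},\qquad\text{so that}\qquad\sum_x\pi_t(s,x)\le d .
\]

\noindent
(D3) \emph{There are $u,z\in M$, with $u$ tiny and $z$ not, such that $t(y')$ misses $(u,z)$ for all $y'\in P$.}

Give each $x$ the weight $|\{y'\in P:x\in t(y')\}|/|P|$. The total weight is at most $d$. Let $x_0=0$, and let $x_{j+1}$ be least such that $(x_j,x_{j+1}]$ has weight greater than $1/2$, as long as there is such a number. There are at most $2d+1$ points $x_j$, so by semiregularity there is a largest tiny one, $u$. Let $z$ be the next point, or any non-tiny element if $u$ is the last point. Then $(u,z)$ has weight at most $1/2$. So $t(y')$ misses it for at least half of the $y'\in P$, and we keep these.

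\smallskip\noindent
(D4) \emph{For a given nonstandard $z\in K$ and a given $Y\in M$ with $|Y|\le z$: if $y'\in P$ and $x\in t(y')\cap Y$, then $\pi_t(s,x)>z^{-2}$.}

The $y'$ violating this have $\lambda_s$-measure at most $|Y|z^{-2}\le1/z$. This is less than $2^{-ke-1}$, since $e$ is tiny. Remove them.

\smallskip
There are countably many requirements. Choose a sequence of conditions, each extending the previous one, such that every requirement is met by some term. By (D1) their second coordinates generate an ultrafilter, which determines $M(y)$. Clauses (a) and (b) follow from (D1) and (D2).

We prove (c). If $e$ is not $K$-tiny, use $(*)_1$(b). So assume that $e$ is tiny. By (D3) with $d=1$, every tiny element of $M(y)$ is bounded by a tiny element of $M$. Hence every thin set of $M(y)$ has the form $t(y)$ with $t$ as above. By (D3) again, it misses an interval $(u,z)$ with $u,z\in M$, $u$ tiny and $z$ not.

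Let $A=t(y)$ be thin, with $t$ and $d$ as above. In $M(y)$ form the set
\[
Z=\bigl\{\lceil 1/\pi_t(y\rest m,x)\rceil:m\le e,\ x\in A\bigr\}.
\]
The denominators are positive because $x\in t(y)$. As $|Z|\le(e+1)d$, the set $Z$ is thin. So there are a tiny $u\in M$ and a nonstandard $z\in K$ such that $Z$ misses $(u,z^2]$.

This $z$ witnesses tameness for $A$. Let $Y\in M$ and $|Y|\le z$. By (D4) there is an initial segment $s\in M$ of $y$ such that $\pi_t(s,x)>z^{-2}$ for all $x\in A\cap Y$. By the choice of $u$ and $z$, we then have $\pi_t(s,x)\ge1/u$ for all these $x$. The set $\{x:\pi_t(s,x)\ge1/u\}$ belongs to $M$ and has at most $ud$ elements, so it is thin. This proves $\boxplus_3$.

\stage{E}{The chain}
Fix $v\in\cP(\omega)\setminus\cA$, and write $\cA=\{A_\xi:\xi<\omega_1\}$. Partition the countable limit ordinals into stationary sets $S_*$ and $S_{n,e}$, for $n,e<\omega_1$. We build a continuous elementary chain $\langle M_\alpha:\alpha<\omega_1\rangle$ of countable models whose universes are subsets of $\omega_1$.
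\begin{itemize}
\item Suppose $\alpha\in S_{n,e}$, $n,e\in M_\alpha$, and $e$ is nonstandard in $M_\alpha$. Obtain $M_{\alpha+1}=M_\alpha(W_\alpha)$ from $\boxplus_2$. Then obtain $M_{\alpha+2}=M_{\alpha+1}(y^\alpha)$ from $\boxplus_3$, using $n,e,v$ and $\cK=\{M_\gamma:\gamma\le\alpha\}$.
\item At every other successor step, obtain $M_{\beta+1}$ from $M_\beta$ by $\boxplus_1$, with $\cB$ the arithmetic closure of $\SSy(M_\beta)\cup\{A_\xi:\xi\le\beta\}$.
\end{itemize}
Let $N$ be the union of the chain. Covering and coding steps do not change the standard system, since they add nothing below $2^e$. So $\SSy(M_\beta)$ is an arithmetically closed subset of $\cA$ for all $\beta\ge1$. Clauses (a) and (b) of the theorem follow.

\begin{enumerate}
\item[$(*)_3$] If $\alpha\in S_*$ and $\beta>\alpha$, then $M_\beta$ is semiregular over $M_\alpha$, and $M_{\beta+1}$ is $M_\alpha$-tame over $M_\beta$.
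\end{enumerate}
[Why? We use induction on $\beta$. Semiregularity holds for $\beta=\alpha+1$ by $\boxplus_1$(d). It passes to unions, and it passes to successors by $(*)_1$(a). For tameness there are three cases. At an ultrapower step use $(*)_1$(c), with $r$ any nonstandard $M_\alpha$-tiny element of $M_\beta$. At a covering step use $(*)_1$(b) if $e$ is not tiny, and $(*)_1$(c) with $r=2^b$ if it is. At a coding step use $\boxplus_3$(c).]

\stage{F}{Proof of clause {\rm(c)}}
Suppose that $N'$ is a cofinal extension of $N$ with no new elements below some nonstandard $a\in N$, and that $c\in N'\setminus N$. Choose $n\in N$ above $c$, and a nonstandard $e\in N$ such that $b=b(e)$ satisfies $2b\le a$. Then $c$ belongs to no $N$-finite set of size less than $2b$. Otherwise its position in that set would be in $N$, and so would $c$.

For each $g:[0,n)\to[0,b)$ in $N$ we have $g(c)\in N$. So for club many $\alpha$ we have $n,e\in M_\alpha$, and $g(c)\in M_\alpha$ for all such $g\in M_\alpha$. Take such an $\alpha$ in $S_{n,e}$. By $\boxplus_2$,
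\[
c\in g^{-1}(W_\alpha)\quad\text{for every } g:[0,n)\to[0,b)\text{ in }M_\alpha .
\]
For $i\in\omega$, the set $y^\alpha_i$ is correct at $i$, and $c$ avoids the exceptional set of size less than $2b$. Hence $c\in y^\alpha_i$ if and only if $i\in v$. The set $\{i<e:c\in y^\alpha_i\}$ is coded by a number below $2^e\le a$, so it belongs to $N$. Its trace on $\omega$ is $v$. This contradicts $v\notin\cA=\SSy(N)$.

\stage{G}{Proof of clauses {\rm(d)} and {\rm(e)}}
Let $c$ be as in (d). The following two statements hold for club many $\alpha$.
\begin{enumerate}
\item[(i)] For every nonstandard $z\in M_\alpha$ there is $Y\in M_\alpha$ with $c\in Y$ and $|Y|\le z$.
\item[(ii)] If $h$ is definable in $M_\alpha$ and $h(c)\ge z$ for some nonstandard $z\in N$, then there is such a $z$ in $M_\alpha$.
\end{enumerate}
Take such an $\alpha$ in $S_*$. From now on, tiny and thin refer to $M_\alpha$.

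Since $M_{\alpha+1}$ has a nonstandard tiny element, $c$ belongs to a thin set from $N$. Let $\beta>\alpha$ be least such that $c$ belongs to a thin $A\in M_\beta$. By continuity $\beta=\gamma+1$ for some $\gamma\ge\alpha$. Suppose $\gamma>\alpha$. By $(*)_3$, tameness gives a nonstandard $z\in M_\alpha$ for $A$. Take $Y$ for this $z$ from (i). Then $c\in A\cap Y$, and $A\cap Y$ is included in a thin set from $M_\gamma$. This contradicts the choice of $\beta$.

So $A\in M_{\alpha+1}$. Take $h$ for $A$ from $\boxplus_1$(c). Then $h(c)$ is tiny. It is nonstandard, because for $j\in\omega$ the set $h^{-1}(j)$ has standard size and so acquires no new members. By (ii), $h(c)$ is below every nonstandard element of $N$. This proves (d).

For (e), let $N'=N(c)$ be a minimal cofinal extension, and let $z\in N$ be nonstandard. By (c) there is a new element $a<z$. By minimality $c=F(a)$ for some $N$-finite function $F$ on $[0,z)$. So $c$ lies in the range of $F$, which has size at most $z$. By (d), $N'$ fills the standard gap. Now apply Claim \ref{c.gap}.
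\end{proof}

\begin{corollary}\label{cor}
{\rm1)} Every countable model $\bbN_*$ of $\PA(\tau)$, standard or not, has an elementary extension $N$ of cardinality $\aleph_1$ with no minimal cofinal extension. We can demand that $\SSy(N)$ is arithmetically closed and carries no $Q$-point. If $\bbN_*$ is nonstandard, we can also demand that it is cofinal in $N$.

\noindent
{\rm2)} For an arithmetically closed $\cA$ of cardinality at most $\aleph_1$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\cA$ carries no minimal ultrafilter;
\item[(b)] $\cA$ is the standard system of a nonstandard model of $\PA$ with no minimal cofinal extension.
\end{enumerate}
The model in {\rm(b)} can be taken to be an elementary extension of $\bbN$.
\end{corollary}

\begin{proof}
A family of cardinality at most $\aleph_1$ with no minimal ultrafilter is not $\cP(\omega)$, because CH yields a selective ultrafilter on $\omega$.

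1) Let $M_0=\bbN_*$ if $\bbN_*$ is nonstandard, and otherwise let $M_0$ be a countable proper extension of $\bbN_*$. Theorem \ref{t.fam} below gives an arithmetically closed $\cA\supseteq\SSy(M_0)$ of cardinality at most $\aleph_1$ with no minimal ultrafilter. Theorem \ref{t.sh}, applied to $M_0$, gives one which also has no $Q$-point. Apply Theorem \ref{t.main}.

2) By Claim \ref{c.gap}, (b) implies (a). Assume (a). Take $D$ as in Stage B on the family of arithmetical sets. Let $M_0$ be the ultrapower of $\bbN$ formed from the arithmetical functions modulo $D$. As in Stage B, $\bbN\prec M_0$ and $\SSy(M_0)$ consists of the arithmetical sets. Apply Theorem \ref{t.main}.
\end{proof}

\section{A dominated family with no minimal ultrafilter}

We now apply the covering and coding steps to subsets of $\omega$. This gives another answer to Enayat's question, in which every function may be dominated by an arithmetical one.

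\begin{theorem}\label{t.fam}
Every countable arithmetically closed $\cB_0$ is included in an arithmetically closed $\cA$ of cardinality at most $\aleph_1$ such that:
\begin{enumerate}
\item[(a)] $\cA$ carries no minimal ultrafilter;
\item[(b)] every function in $\cA$ is bounded pointwise by a function in $\cB_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Below, $\cB$ and $\cC$ are countable and arithmetically closed. We identify $\cP(\omega)$ and $\cP(\omega)^\omega$ with the Cantor space.

\stage{A}{Bounded extensions}
Call $\cC\supseteq\cB$ a \emph{bounded extension} of $\cB$ if every function in $\cC$ is bounded by one in $\cB$. This relation is transitive and is preserved by unions of countable chains. Let $\cB[G]$ be the family of sets recursive in $G\oplus Z$ for some $Z\in\cB$. A closed set $C$ \emph{settles} a sequence $\langle O_k:k<\omega\rangle$ of open sets if every $O_k\cap C$ is closed.
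\begin{enumerate}
\item[$(*)_4$] Suppose every sequence of open sets coded in $\cB$ is settled by a closed set which is coded in $\cB$ and contains $G$. Then $\cB[G]$ is arithmetically closed and is a bounded extension of $\cB$.
\end{enumerate}
[Why? Let $Z\in\cB$. Let $O_k$ be the set of $X$ for which the $k$-th member of a recursive list of computations halts with oracle $X\oplus Z$. Let $C\ni G$ settle this sequence. By compactness, finitely many halting runs cover $O_k\cap C$, and they can be found arithmetically in $Z$ and the code of $C$. Applied to the computations defining the jump, this shows $(G\oplus Z)'\in\cB[G]$. Applied to the computations of the values of a function recursive in $G\oplus Z$, it gives a bound in $\cB$.]

\stage{B}{The covering step}
\begin{enumerate}
\item[$\boxplus_4$] Let $\langle J_j:j<\omega\rangle\in\cB$ be a partition of $\omega$ into consecutive finite intervals. There is $W$, with $|W\cap J_j|\le j$ for all $j$, such that $\cB[W]$ is a bounded extension of $\cB$ and $W$ almost includes every selector $S\in\cB$ for this partition.
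\end{enumerate}

For $w:\omega\to\omega$, call $S$ \emph{$w$-sparse} if $|S\cap J_j|\le w(j)$ for all $j$. Call a closed $C\subseteq\cP(\omega)$ \emph{$w$-big} if every $w$-sparse set is included in a member of $C$. By compactness it is enough to check this for finite sets. A \emph{condition} is a closed set coded in $\cB$ which is $w$-big for some $w\in\cB$ tending to infinity. We start with the set of all $W$ such that $|W\cap J_j|\le j$ for every $j$.

Let $C$ be a condition, witnessed by $w$. Given a selector $S\in\cB$, let $S'$ be $S$ without its finitely many points in intervals where $w$ vanishes. Then $\{W\in C:W\supseteq S'\}$ is $\max(w-1,0)$-big, so it is a condition.

Next we shrink $C$ to settle a given sequence $\langle O_k:k<\omega\rangle$ coded in $\cB$. Choose $m_0<m_1<\cdots$ with $w(j)\ge4^{k+1}$ for $j\ge m_k$. Put $C_0=C$ and $w_0=w$. Suppose $C_k$ is $w_k$-big. Let $w'$ be $0$ below $m_k$, and $\lfloor w_k/2\rfloor$ from $m_k$ on. For each of the finitely many $w_k$-sparse sets $s\subseteq\bigcup_{j<m_k}J_j$, let $C^s=\{W\in C_k:W\supseteq s\}$, and define $E^s$ as follows.
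\begin{itemize}
\item If $C^s\setminus O_k$ is $w'$-big, let $E^s=C^s\setminus O_k$.
\item Otherwise take a finite $w'$-sparse $S$ included in no member of $C^s\setminus O_k$, and let $E^s=\{W\in C^s:W\supseteq S\}$. This is a $w'$-big subset of $O_k$.
\end{itemize}
Let $C_{k+1}=\bigcup_sE^s$. Then $O_k\cap C_{k+1}$ is closed. Also $C_{k+1}$ is $w_{k+1}$-big, where $w_{k+1}$ agrees with $w_k$ below $m_k$ and with $w'$ from $m_k$ on.

The pointwise limit $w_\infty$ of the $w_k$ is at least $2^{k+1}$ on $[m_k,m_{k+1})$. By compactness $\bigcap_kC_k$ is $w_\infty$-big. If $Z\in\cB$ codes the data, each $C_k$ is a $\Pi^0_1(Z)$ class, and the whole construction is recursive in $Z'$. So $\bigcap_kC_k$ is a condition, and it settles the sequence.

Meet these countably many requirements along a decreasing sequence of conditions, and take $W$ in the intersection. Now $\boxplus_4$ follows from $(*)_4$.

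\stage{C}{The coding step}
\begin{enumerate}
\item[$\boxplus_5$] Each $\cB$ has a bounded extension $\cB'$, with a subfamily $\cW\subseteq\cB'$ and a sequence $\langle Y_i:i<\omega\rangle\in\cB'$, such that:
\begin{enumerate}
\item[(a)] for each $W\in\cW$ there is an interval partition in $\cB$ all of whose selectors in $\cB$ are almost included in $W$;
\item[(b)] each $Y_i$ includes a member of $\cW$;
\item[(c)] for each $h\in\cB$ tending to infinity, some $W\in\cW$ has only finitely many elements $x$ with $x\in\bigcap_{i<h(x)}Y_i$.
\end{enumerate}
\end{enumerate}

Apply $\boxplus_4$ successively to all interval partitions in $\cB$. We get a bounded extension $\cC$ and a family $\cW\subseteq\cC$ satisfying (a). Since every function in $\cC$ is bounded by one in $\cB$, we have:
\begin{enumerate}
\item[$(*)_5$] For every $a:\omega\to\omega$ in $\cC$ there is $W\in\cW$ with $|W\cap[0,a(j))|\le j^2$ for all $j$.
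\end{enumerate}

Write $\mu=\mu_{1/2}$. For a finite sequence $s$ of sets, let $\lambda_s$ be the product measure on the infinite sequences extending $s$. A \emph{condition} is now a pair $(s,P)$ coded in $\cC$, where each $s_i$ includes a member of $\cW$, and $P$ is a closed set of infinite sequences extending $s$ with $\lambda_s(P)>0$. Conditions are ordered as in $\boxplus_3$. We show that a condition can be extended in each of three ways. All the choices below are arithmetical in the data.

First, we can settle a sequence $\langle O_k:k<\omega\rangle$ coded in $\cC$. Choose clopen $Q_k\subseteq O_k$ with $\lambda_s(O_k\setminus Q_k)<2^{-k-2}\lambda_s(P)$, and remove the open sets $O_k\setminus Q_k$ from $P$.

Second, we can ensure (c) for a given $h$. Choose an increasing $a\in\cB$ with $h(x)\ge j$ for $x\ge a(j)$, and take $W$ from $(*)_5$. Then $\sum_{x\in W}2^{-h(x)}<\infty$. Remove from $P$ the open set of those sequences for which some $x\in W$ above $x_0$ belongs to all $Y_i$ with $|s|\le i<h(x)$. If $x_0$ is large, this set has measure less than $\lambda_s(P)$.

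Third, we can lengthen $s$. Take a rational $\varepsilon$ with $0<\varepsilon<\lambda_s(P)$. The set $\cF=\{Y:\lambda_{s^\frown Y}(P)\ge\varepsilon\}$ is closed and has positive measure. Let $\cF_j$ be the set of $Y$ agreeing below $a(j)$ with a member of $\cF$, where $a\in\cC$ increases so fast that
\[
\mu(\cF_j\setminus\cF)\le2^{-(j+1)^2-j-2}\mu(\cF).
\]
Take $W$ for $a$ from $(*)_5$, and let $\nu$ be the distribution of $Y\cup W$ for $\mu$-random $Y$. Since $W$ has no points below $a(0)$, we have $\nu(\cF_0)=\mu(\cF_0)\ge\mu(\cF)$. The set $\cF_j\setminus\cF_{j+1}$ depends only on coordinates below $a(j+1)$, so
\[
\nu(\cF_j\setminus\cF_{j+1})\le2^{(j+1)^2}\mu(\cF_j\setminus\cF_{j+1})\le2^{-j-2}\mu(\cF).
\]
Hence $\nu(\cF)>0$. So the closed set $\{Y\in\cF:Y\supseteq W\}$ is nonempty, and its leftmost member is in $\cC$. Append this member to $s$, and keep those members of $P$ which extend the result.

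Meet all these requirements along a sequence of conditions. Let $G=\langle Y_i:i<\omega\rangle$ be the union of their first coordinates. By $(*)_4$, $\cB'=\cC[G]$ is as required.

\stage{D}{The chain}
Let $\cB_{\alpha+1}=\cB_\alpha'$ be given by $\boxplus_5$, take unions at limits, and put $\cA=\bigcup_{\alpha<\omega_1}\cB_\alpha$. Clause (b) of the theorem holds.

Suppose $D$ is a minimal ultrafilter on $\cA$. Then $D$ contains a selector for each interval partition in $\cA$. So for some $\alpha$, each interval partition in $\cB_\alpha$ has a selector in $D\cap\cB_\alpha$. Take $\cW$ and $\langle Y_i:i<\omega\rangle$ from step $\alpha$. By $\boxplus_5$(a),(b), we have $\cW\subseteq D$, and every $Y_i$ is in $D$.

Let $f(x)=\min(\{x\}\cup\{i:x\notin Y_i\})$. As $f^{-1}(i)\cap Y_i\subseteq\{i\}$, the function $f$ is constant on no member of $D$. So it is one-to-one on some $X\in D$. By (b) there is an increasing $a\in\cB_0$ with $x\le a(f(x))$ for all $x\in X$. The function $h(x)=\min\{k:x\le a(k)\}$ is in $\cB_0$, tends to infinity, and satisfies $h\le f$ on $X$. Thus every $x\in X$ lies in $\bigcap_{i<h(x)}Y_i$. By $\boxplus_5$(c), $X\cap W$ is finite for some $W\in\cW\subseteq D$, a contradiction.
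\end{proof}

\begin{remark}
1) By Gaifman's splitting theorem (see \cite{KS06}), a minimal elementary extension is either cofinal or an end extension. So all minimal elementary extensions of the models in Corollary \ref{cor} are end extensions.

\noindent
2) The steps of \S1 use the countability of the models being extended. We do not know whether Question \ref{q} has counterexamples in every uncountable cardinality. Nor do we know whether Corollary \ref{cor}(2) extends to Scott sets which are not arithmetically closed.
\end{remark}

\end{document}
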